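\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{RealisationTheorem}{Realisation Theorem}
\newtheorem*{CubeTheorem}{Cube Theorem}
\newtheorem*{InterpolationTheorem}{Interpolation Theorem}
\newtheorem*{WordTheorem}{Word Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\rot}{rot}

\title{On the Universality of the scl Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

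\begin{abstract}
This paper determines which polyhedra arise from stable commutator length in free groups.

By Calegari's Rationality Theorem, the unit ball of $\scl$ in a finite-dimensional space spanned by rational chains is a symmetric rational polytope. We prove the converse: every symmetric rational polytope, of every dimension, occurs exactly in this way, already in $F_2$.

It follows that rational values of $\scl$ can be prescribed on finitely many linear combinations of unknown chains whenever the axioms of a seminorm allow it. Moreover, up to scale and an additive constant, every rational polyhedral norm is the generic $\scl$ of a family of words with linearly varying exponents.

The proof builds cubes one dimension at a time from random four-holed spheres, whose optimality is certified by rotation numbers.
\end{abstract}

\maketitle

\section{Introduction}

Stable commutator length ($\scl$) measures how efficiently a collection of loops in a space can be bounded by a surface. It defines a seminorm on the space of homologically trivial $1$-chains of the fundamental group, a relative of the Thurston norm of a $3$-manifold (see \cite{book}). Calegari proved that this seminorm is piecewise rational linear in free groups \cite{rational}, and more generally in free products of free abelian groups \cite{sails}. Every finite family of rational chains in such a group therefore determines a rational polyhedron, namely the unit ball of its span. This raises an inverse problem:
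\begin{quote}
Which polyhedra are unit balls of $\scl$ in a free group?
\end{quote}

Several features of these balls are understood. Each surface with the given free fundamental group determines a face of codimension one \cite{faces}. Chains in different free factors produce all sums of absolute values of rational linear forms. This accounts for every symmetric rational polygon, but it misses the three-dimensional cube. A random choice is of no help here, as Calegari and Walker showed that the unit ball spanned by long random words is close to a cross-polytope \cite{random}. For the corresponding realisation problem for the Thurston norm, see \cite{thurston,cigna}.

Evidence of greater complexity comes from the work of Brantner \cite{brantner}. He showed that the extremal points of the flow-polyhedra in the algorithm of \cite{sails} realise all connected abstract graphs, and that $\scl$ is $\mathsf{NP}$-hard to compute when exponents are written in binary. The flow-polyhedra are auxiliary objects, however, and their complexity does not tell us which shapes the norm itself can take.

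We solve the inverse problem above completely: symmetry and rationality are the only restrictions.

\subsection{Main Results}
A \emph{rational polyhedral seminorm} on $\RR^d$ is a function $\|t\|=\max_{k\le n}|\ell_k(t)|$, where $\ell_1,\dots,\ell_n$ are linear forms with rational coefficients. The norms of this type are precisely those whose unit ball is a centrally symmetric polytope with rational vertices. We write $B_1(G)$ for the space of homologically trivial real chains in a group $G$.

\begin{RealisationTheorem}
Let $G$ be a group which surjects onto $F_2$, and let $\|\cdot\|$ be a rational polyhedral seminorm on $\RR^d$. Then there are rational chains $c_1,\dots,c_d\in B_1(G)$ with
$$\scl(t_1c_1+\dots+t_dc_d)=\|t\|\qquad\text{for all }t\in\RR^d.$$
\end{RealisationTheorem}

For nonabelian free groups and for the groups $\ZZ^r\ast\ZZ^s$ with $r,s\geq1$, this is the exact converse of the rationality theorems in \cite{rational,sails}. Every symmetric polytope is a section of a cube, so the essential case is the following.

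\begin{CubeTheorem}
For every $n\geq 1$, there are rational chains $c_1,\dots,c_n\in B_1(F_{24n})$ with $\scl(\sum_k t_kc_k)=\max_k|t_k|$ for all $t\in\RR^n$.
\end{CubeTheorem}

We draw two consequences. The first says that $\scl$ satisfies no general inequalities between linear combinations of chains other than those valid for all seminorms.

\begin{InterpolationTheorem}
Let $v_1,\dots,v_m\in\QQ^d$ and $s_1,\dots,s_m\in\QQ_{\ge0}$. The equations
$$\scl\Big(\sum_i (v_j)_i\,c_i\Big)=s_j\qquad(j=1,\dots,m)$$
have a solution in rational chains $c_1,\dots,c_d\in B_1(F_2)$ if and only if every linear relation $v_j=\sum_l\lambda_lv_l$ satisfies $s_j\le\sum_l|\lambda_l|s_l$.
\end{InterpolationTheorem}

As the chains have rational coefficients, this does not determine the set of values of $\scl$ on single words. It is nevertheless possible to prescribe how the $\scl$ of a word depends on its exponents, which bears on what is called the form-problem in \cite{brantner}.

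\begin{WordTheorem}
For every rational polyhedral norm $\|\cdot\|$ on $\RR^d$, there are elements $g_1,\dots,g_J\in F_2$, nonzero integral linear forms $n_1,\dots,n_J$ and an integer $N>0$ such that
$$\scl\big(g_1^{n_1(t)}\cdots g_J^{n_J(t)}\big)=N\|t\|+\frac{J-1}{2}$$
for all $t\in\ZZ^d$ outside the hyperplanes $n_j=0$.
\end{WordTheorem}

The closest analogues of the Cube Theorem concern transportation cost spaces. Copies of $\ell_\infty^n$ were found in such spaces by Bourgain \cite{bourgain} and by Godefroy and Kalton \cite{gk}, and their averaging arguments motivated ours. Isometric copies over finite metric spaces are studied by Khan, Mim and Ostrovskii \cite{kmo} and by Haller \cite{haller}. There the metric may be designed to fit the problem, whereas here the norm is given, and we use none of these results. The general strategy of gluing nearly equidistributed pieces and then correcting the error is familiar from \cite{km,random}. In our situation, the correction must cost nothing at all, and it must respect the linear relations between the $2^n$ vertices of a cube.

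In Section \ref{sec:background}, we collect the facts we need. In Section \ref{sec:estimates}, we bound the $\scl$ of certain chains from above and from below. In Section \ref{sec:polyhedra}, we construct chains for which the two bounds agree and deduce the four theorems.

\section{Background}\label{sec:background}

\subsection{Stable Commutator Length of Chains}
A \emph{chain} in a group $G$ is a finite formal real combination of elements of $G$, and $B_1(G)$ consists of the chains which vanish in $H_1(G;\RR)$. If $g_1\cdots g_m\in[G,G]$, let $\cl(\sum g_j)$ be the least commutator length of a product of conjugates of the $g_j$, and set
$$\scl\Big(\sum g_j\Big)=\lim_{N\to\infty}\frac1N\cl\Big(\sum g_j^N\Big).$$
This extends to a seminorm on $B_1(G)$, which vanishes on the chains $g^N-Ng$ and $g-hgh^{-1}$ and does not increase under homomorphisms (see Section 2.6 of \cite{book}).

A \emph{homogeneous quasimorphism} is a function $\phi:G\to\RR$ with $\phi(g^N)=N\phi(g)$ for all $N\in\ZZ$ whose \emph{defect} $D(\phi)=\sup|\phi(gh)-\phi(g)-\phi(h)|$ is finite. It is invariant under conjugation, and we extend it linearly to chains. The example we need is the translation number $\rot$ on the group of increasing homeomorphisms of $\RR$ which commute with $x\mapsto x+1$. Its defect is $1$ (see Section 2.3 of \cite{book}).

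\subsection{Previous Results}
We use three theorems.

\begin{theorem}[Generalised Bavard duality; \cite{bavard}, Theorem 2.79 in \cite{book}]\label{bavard}
For $c\in B_1(G)$, the number $2\scl(c)$ is the supremum of $|\phi(c)|$ over all homogeneous quasimorphisms with $D(\phi)\le1$.
\end{theorem}

\begin{theorem}[Calegari--Walker; Random Isometry Theorem in \cite{isometric}]\label{isometry}
For every $m\ge2$, there is a homomorphism $F_m\to F_2$ which preserves the $\scl$ of every chain in $B_1(F_m)$.
\end{theorem}

\begin{theorem}[Calegari; Addition Lemma in \cite{sails}]\label{addition}
Let $g_1,\dots,g_J$ be nontrivial elements of a free group $F$ with $\sum g_j\in B_1(F)$. In the free product of $F$ with the free group on $x_2,\dots,x_J$, we have
$$\scl\big(g_1\,x_2g_2x_2^{-1}\cdots x_Jg_Jx_J^{-1}\big)=\scl_F\Big(\sum g_j\Big)+\frac{J-1}{2}.$$
\end{theorem}

\section{Estimates}\label{sec:estimates}

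For each \emph{level} $k\ge1$, we take six opening brackets $L^k_r$, indexed by the even residues $r\in\ZZ/12$, and six closing brackets $R^k_s$, indexed by the odd residues $s\in\ZZ/12$. Let $\mathcal A_n$ be the set of brackets of level at most $n$. A \emph{string} is a finite, possibly empty, sequence of brackets.

Let $F=F_{24n}$ be the free group on $\mathcal A_n$ and a second copy $\{\bar x\mid x\in\mathcal A_n\}$. For a string $y=x_1\cdots x_l$, we put
$$\bar y=\bar x_l\cdots\bar x_1\qquad\text{and}\qquad W(y)=y\bar y\in F.$$
The map $W$ extends linearly and sends formal combinations of strings to chains.

\subsection{Switches}
Our upper bound comes from letting two strings exchange their final segments.

\begin{definition}
A \emph{switch} is a quadruple of strings $\sigma=(a,b,a',b')$. Its four \emph{corners} and its \emph{boundary} are
$$\sigma_1=ab,\quad\sigma_2=a'b,\quad\sigma_3=a'b',\quad\sigma_4=ab',\qquad\partial\sigma=\sigma_1-\sigma_2+\sigma_3-\sigma_4.$$
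Corners are indexed modulo $4$, and corner $i+2$ is \emph{opposite} to corner $i$.

\emph{Padding} $\sigma$ with strings $(A,B,A',B')$ gives the switch $(Aa,bB,A'a',b'B')$. Its corners are
\begin{equation}\label{padding}
A\sigma_1B,\qquad A'\sigma_2B,\qquad A'\sigma_3B',\qquad A\sigma_4B'.
\end{equation}
\end{definition}

\begin{lemma}[Upper Bound]\label{upper}
For every switch $\sigma$, the chain $W(\partial\sigma)$ lies in $B_1(F)$ and has $\scl$ at most $1$.
\end{lemma}

\begin{proof}
Put $P=\bar aa$ and $Q=b\bar b$, and define $P',Q'$ likewise. The elements $W(\sigma_i)$ are conjugate to $g_1=PQ$, $g_2=P'Q$, $g_3=P'Q'$ and $g_4=PQ'$. These satisfy $g_1g_2^{-1}g_3=g_4$, so the chain bounds a four-holed sphere. In particular, it is homologically trivial, and $|\phi(W(\partial\sigma))|\le2D(\phi)$ for every homogeneous quasimorphism $\phi$. Now apply Theorem \ref{bavard}.
\end{proof}

\subsection{Rotation Numbers}
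Define a function on the odd residues modulo $12$ by
$$f(v)=\frac12-\frac{v}{12}\qquad\text{for }v\in\{1,3,\dots,11\}.$$
Notice that $f(-v)=-f(v)$.

\begin{definition}
A string $y$ is \emph{balanced} if, for every $k$, deleting all brackets of levels other than $k$ leaves a string $L^k_{r_1}R^k_{s_1}\cdots L^k_{r_m}R^k_{s_m}$ with $m\geq0$. We then set
$$\psi_k(y)=\sum_{j=1}^m f(s_j-r_j),$$
and extend $\psi_k$ linearly to combinations of balanced strings.
\end{definition}

The function $\psi_k$ is additive under concatenation of balanced strings. Hence, if $\sigma$ has balanced corners, padding it with balanced strings does not change $\psi_k(\partial\sigma)$.

The next proof follows an orbit of a positive word, in the spirit of \cite{ziggurats}.

\begin{lemma}[Lower Bound]\label{lower}
Let $c$ be a combination of balanced strings with $W(c)\in B_1(F)$. Then $\scl(W(c))\ge|\psi_k(c)|$ for every $k$.
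\end{lemma}

\begin{proof}
By Theorem \ref{bavard}, it suffices to find a homogeneous quasimorphism $\phi$ with $D(\phi)\le1$ and $\phi(W(y))=2\psi_k(y)$ for all balanced $y$. Represent residues by $0,\dots,11$, and attach two real numbers to each generator $x$ of level $k$:
$$\begin{array}{c|cccc}
x& L_r&R_s&\bar R_s&\bar L_r\\ \hline
\alpha_x&1/2&s/12&1/2&-r/12\\
\beta_x&r/12&0&-s/12&0
\end{array}$$
Let $I=[-\frac1{24},\frac1{24}]$. Choose an increasing homeomorphism $H_x$ of $\RR$ which commutes with integer translations and maps $[\alpha_x-1+\frac1{24},\alpha_x-\frac1{24}]$ into $\beta_x+I$. Letting all other generators act trivially, we obtain a right action of $F$ on $\RR$.

Read the generators of level $k$ in $W(y)$ cyclically as $x_1,\dots,x_l$. For consecutive ones, the difference $\alpha_{x_{j+1}}-\beta_{x_j}$ equals $(s-r)/12$ at a pair $L_rR_s$ or $\bar R_s\bar L_r$, and it equals $1/2$ at every other pair. It therefore has distance at least $1/12$ from $\ZZ$. Consequently, $H_{x_{j+1}}$ maps $\beta_{x_j}+I$ into $\beta_{x_{j+1}}+\lceil\beta_{x_j}-\alpha_{x_{j+1}}\rceil+I$. Iterating, and writing $\{\cdot\}$ for the fractional part, we find
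$$\rot(W(y))=\sum_j\lceil\beta_{x_j}-\alpha_{x_{j+1}}\rceil=\sum_j(\beta_{x_j}-\alpha_{x_j})+\sum_j\{\alpha_{x_{j+1}}-\beta_{x_j}\}.$$
Let $\lambda:F\to\RR$ be the homomorphism which sends a generator $x$ of level $k$ to $\frac12+\beta_x-\alpha_x$ and kills the other generators. Then $\phi=\lambda-\rot$ has defect at most $1$, and
\[\phi(W(y))=\sum_j\Big(\frac12-\{\alpha_{x_{j+1}}-\beta_{x_j}\}\Big)=2\psi_k(y).\qedhere\]
\end{proof}

\section{Polyhedra}\label{sec:polyhedra}

\subsection{Realisation Theorem}
To obtain a cube, we will write each of its vertices as an average of boundaries of switches. The following definition records what has to be carried through the induction. All probability spaces below are finite.

\begin{definition}
An \emph{$n$-system} consists of a finite nonempty set $Y$ of balanced strings over $\mathcal A_n$, all of the same length, of combinations $c_1,\dots,c_n\in\RR[Y]$, and, for every $\eps\in\{\pm1\}^n$, of a random switch $\sigma^\eps$ with corners in $Y$, such that:
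\begin{itemize}
\item[(S1)] $\EE[\partial\sigma^\eps]=\sum_k\eps_kc_k$;
\item[(S2)] $\psi_k(\partial\sigma^\eps)=\eps_k$ holds with probability $1$ for all $k\le n$;
\item[(S3)] every $y\in Y$ is a corner of $\sigma^\eps$ with positive probability.
\end{itemize}
\end{definition}

The empty string and the switch made of four empty strings form a $0$-system. Most of this section is devoted to the inductive step:

\begin{theorem}[Extension]\label{extension}
If there is an $n$-system, then there is an $(n+1)$-system.
\end{theorem}

We first deduce the main results from it.

\begin{proof}[Proof of the Cube Theorem]
Take an $n$-system, and fix the set of switches which each $\sigma^\eps$ can take. Condition (S1), and the requirement that probabilities be positive with sum $1$, form a finite rational linear system in these probabilities and in the coefficients of the $c_k$. It has a real solution and hence a rational one. We may therefore assume that the $c_k$ are rational.

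Write $c(t)=\sum_kt_kc_k$. By (S1) and Lemma \ref{upper}, the chain $W(c(\eps))$ lies in $B_1(F)$ and has $\scl$ at most $1$ for every vertex $\eps$ of the cube. By linearity and convexity, $W(c(t))\in B_1(F)$ and $\scl(W(c(t)))\le\max_k|t_k|$ for all $t$.

By (S1) and (S2), the linear identity $\psi_k(c(t))=t_k$ holds at all vertices, and so for all $t$. Lemma \ref{lower} gives $\scl(W(c(t)))\ge\max_k|t_k|$. Thus $W(c_1),\dots,W(c_n)$ are the required chains.
\end{proof}

\begin{proof}[Proof of the Realisation Theorem]
Let $\|t\|=\max_{k\le n}|\ell_k(t)|$, and let $c'_1,\dots,c'_n$ be the chains of the Cube Theorem. The rational linear map $t\mapsto\sum_k\ell_k(t)c'_k$ realises $\|\cdot\|$ in $F_{24n}$, and Theorem \ref{isometry} carries it to $F_2$. A surjection $G\to F_2$ has a section. This section preserves $\scl$, since neither homomorphism increases it.
\end{proof}

\begin{proof}[Proof of the Interpolation Theorem]
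The condition is necessary because $\scl$ is a seminorm. Suppose that it holds, and let $E$ be the real span of the $v_j$. For $t\in E$, linear programming duality gives
$$\min\Big\{\sum_l|\lambda_l|s_l\ \Big|\ t=\sum_l\lambda_lv_l\Big\}=\max\big\{\ell(t)\ \big|\ \ell\in E^*,\ |\ell(v_l)|\le s_l\text{ for all }l\big\}.$$
The right side is a rational polyhedral seminorm on $E$, and the left side takes the value $s_j$ at $v_j$. Compose with a rational projection $\RR^d\to E$ and apply the Realisation Theorem.
\end{proof}

\begin{proof}[Proof of the Word Theorem]
Realise the norm by rational chains $c_i$ in $F_2$, and let $N$ be a common denominator of their coefficients. Discarding multiples of the identity element, we can write $N\sum_it_ic_i=\sum_{j=1}^Jn_j(t)w_j$ with $w_j\ne1$ and with nonzero integral linear forms $n_j$. If no $n_j(t)$ vanishes, Theorem \ref{addition} applies to the elements $w_j^{n_j(t)}$. This proves the formula in $F_{J+1}$ for $g_1=w_1$ and $g_j=x_jw_jx_j^{-1}$, $j\geq2$. We return to $F_2$ by Theorem \ref{isometry}.
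\end{proof}

\subsection{Proof of the Extension Theorem}
We begin with a sketch. We want to enclose all strings in brackets of level $n+1$, chosen so that each switch satisfies (S2) at the new level. If the brackets are chosen independently of the switch, the expected boundary acquires a term which involves the probability that a given string is a corner of $\sigma^\eps$. This term depends on $\eps$ and destroys (S1). We remove the dependence in four steps.

\textbf{Step (1):} We hide the switch in a long random string. For most such strings, the probability of being a corner is then almost independent of $\eps$.

\textbf{Step (2):} We concatenate again, with a biased distribution. This isolates the remaining \emph{bad} strings: most switches through a bad string have three good corners.

\textbf{Step (3):} We label the four corners by odd numbers with sum $12$. By letting the labels depend on the switch, we cancel the remaining error exactly.

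\textbf{Step (4):} We turn the labels into brackets and check (S1)--(S3).

We now give the details. Fix an $n$-system and put $\rho^\eps_i(y)=|Y|\,\PP(\sigma^\eps_i=y)$. By (S3), there is a constant $\Lambda\geq1$ with
\begin{equation}\label{Lambda}
\rho_i^\eps(y)\le\Lambda\qquad\text{and}\qquad\sum_{i=1}^4\rho_i^\eps(y)\ge\frac1\Lambda
\end{equation}
for all $\eps$, $i$ and $y$. Fix an integer $K\ge32\Lambda^2$.

The construction depends on a parameter $0<\eta\le\frac12$, which will be taken sufficiently small. We write $o(1)$ for a quantity whose absolute value is bounded by a function of $\eta,|Y|,\Lambda,K$ that tends to $0$ with $\eta$. Two probability distributions are \emph{close} if their total variation distance is $o(1)$.

\subsubsection*{Step (1)}
Let $X=Y^M$, with the uniform distribution $\pi$. We call the elements of $X$ \emph{blocks}. As the strings in $Y$ have equal length, we may identify tuples of them with their concatenations. For a block $x=(x_1,\dots,x_M)$, put
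$$\bar\rho^\eps_i(x)=\frac1M\sum_{j=1}^M\rho^\eps_i(x_j).$$
These averages also satisfy \eqref{Lambda}. We call $x$ \emph{typical} if $|\bar\rho^\eps_i(x)-1|\le\eta$ for all $i$ and \emph{all} $\eps$. Each $\rho_i^\eps$ has mean $1$ on $Y$. By the law of large numbers, we can thus fix $M\ge1/\eta$ such that the atypical blocks have $\pi$-measure at most $\eta^2$.

Define a random switch $\tau^\eps$ with corners in $X$ as follows. Choose $j\in\{1,\dots,M\}$ uniformly, choose $A,A'\in Y^{j-1}$ and $B,B'\in Y^{M-j}$ uniformly and independently, and pad an independent copy of $\sigma^\eps$ with $(A,B,A',B')$. By \eqref{padding},
$$\PP(\tau^\eps_i=x)=\bar\rho_i^\eps(x)\,\pi(x).$$
From now on, we omit the superscript $\eps$ when it is fixed.

\begin{lemma}\label{forget}
If $x$ is typical, then the law of $\tau_{i+2}$ given $\tau_i=x$ is close to $\pi$.
\end{lemma}

\begin{proof}
Given $\tau_i=x$, the position $j$ has probability $w_j=\rho_i(x_j)/(M\bar\rho_i(x))\le2\Lambda/M$. Opposite corners share no padding. So if we also condition on $j$, the entries of $\tau_{i+2}$ are independent, and all but the $j$-th are uniform. The law in question therefore has density $x'\mapsto\sum_jw_j\chi_j(x'_j)$ with respect to $\pi$, where each $\chi_j:Y\to[0,|Y|]$ has mean $1$. This density has mean $1$ and variance at most $|Y|\sum_jw_j^2\le2\Lambda|Y|\eta$. The Cauchy--Schwarz inequality finishes the proof.
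\end{proof}

\subsubsection*{Step (2)}
Define a probability distribution $\kappa$ on $X$ by
$$\kappa(x)=\begin{cases}\gamma\,\pi(x)&\text{if $x$ is typical,}\\ \gamma\,\pi(x)/\eta&\text{otherwise,}\end{cases}$$
where $\gamma$ is the normalising constant. We have $(1+\eta)^{-1}\le\gamma\le1$, and the typical blocks have $\kappa$-measure $\kappa_0\geq1-\eta$. In particular, $\kappa$ is close to $\pi$.

Let $Z=X^K$. Define a random switch $\omega=\omega^\eps$ with corners in $Z$ as follows. Choose $h\in\{1,\dots,K\}$ uniformly. Choose $A,A'\in X^{h-1}$ and $B,B'\in X^{K-h}$ with all blocks independent and of law $\kappa$. Then pad an independent copy of $\tau^\eps$ with $(A,B,A',B')$. In each corner, we call the $h$-th block \emph{active} and the other $K-1$ blocks \emph{passive}. An \emph{outcome} is a value of all the random choices that define $\omega$.

For $z=(z_1,\dots,z_K)\in Z$ and $1\le l\le K$, we have
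\begin{equation}\label{mass}
\PP(\omega_i=z,\ h=l)=\frac{\kappa^K(z)}{\gamma K}\cdot\bar\rho_i(z_l)\cdot\begin{cases}1&\text{if $z_l$ is typical,}\\ \eta&\text{otherwise,}\end{cases}
\end{equation}
where $\kappa^K$ is the product measure. Only the factor $\bar\rho_i(z_l)$ depends on $\eps$, and its alternating sum over $i$ is linear in $\eps$ by (S1). Hence there are functions $d_1,\dots,d_n$ on $Z$, independent of $\eps$, with
\begin{equation}\label{linear}
d^\eps(z):=\sum_{i=1}^4(-1)^{i-1}\PP(\omega^\eps_i=z)=\sum_{k=1}^n\eps_kd_k(z).
\end{equation}
We have only padded with balanced strings, so $\psi_k(\partial\omega^\eps)=\eps_k$ for $k\le n$.

Let $t(z)$ be the number of typical blocks in $z$. We call $z$ \emph{good} if $t(z)\geq1$ and \emph{bad} if $t(z)=0$. Put
$$m(z)=\frac{\kappa^K(z)\,t(z)}{\kappa_0K}.$$
This is the distribution obtained from $\kappa^K$ by choosing a position uniformly and conditioning the block there to be typical. It is close to $\pi^K$, its support is the set of good strings, and it does not depend on $\eps$.

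In a given outcome, we say that corner $i$ is \emph{sheltered} if all passive blocks of the opposite corner $i+2$ are typical. Given $h$, those blocks are independent of $\omega_i$ and $\tau$. Thus, whenever the conditioning event has positive probability,
\begin{equation}\label{shelter}
\PP(\text{corner $i$ is sheltered}\mid\omega_i=z,\ h=l)=\kappa_0^{K-1}=1-o(1).
\end{equation}

\begin{lemma}[Good Strings]\label{good}
Let $z$ be good. Then $\PP(\omega_i=z)=(1+o(1))\,m(z)$, and the law of $\omega_{i+2}$ given $\omega_i=z$ is close to $m$.
\end{lemma}

\begin{proof}
Sum \eqref{mass} over $l$. Apart from the factor $\kappa^K(z)/(\gamma K)$, each of the $t(z)\geq1$ typical blocks contributes $1+o(1)$, and the others together contribute at most $\eta\Lambda K$. This proves the first assertion. It also shows that, given $\omega_i=z$, the active block $z_h$ is typical with probability $1-o(1)$.

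Condition in addition on such a value of $h$. The active block of $\omega_{i+2}$ then has law close to $\pi$ by Lemma \ref{forget}. Its passive blocks have law $\kappa$ and are independent of it and of each other. So the law of $\omega_{i+2}$ is close to $\pi^K$, and hence to $m$.
\end{proof}

\begin{lemma}[Bad Strings]\label{bad}
Every outcome has exactly one of the following types:
\begin{itemize}
\item[(I)] no corner is bad;
\item[(II)] exactly one corner is bad, and no good corner is sheltered;
\item[(III)] exactly one corner is bad, and exactly one good corner is sheltered;
\item[(IV)] at least two corners are bad, and no good corner is sheltered.
\end{itemize}
Moreover, if $\eta$ is small enough, then every bad $z$ satisfies
\begin{equation}\label{half}
\sum_i\PP(\omega_i=z,\ \text{type (II)})>\frac12\sum_i\PP(\omega_i=z)>0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that some corner is bad. By the symmetry of \eqref{padding}, we may assume that it is $\omega_2=A'\tau_2B$, so that $A'$ and $B$ contain no typical block. Then corner $4$ is not sheltered. Corner $1$ can only be sheltered if $A'$ is empty, that is, if $h=1$. Corner $3$ can only be sheltered if $h=K$. Hence at most one good corner is sheltered.

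If corner $1$ is good and sheltered, then $B'$ consists of $K-1$ typical blocks, and corners $3$ and $4$ are good. If corner $3$ is good and sheltered, the same argument with $A$ shows that corners $1$ and $4$ are good. This proves the classification.

Now let $z$ be bad. Suppose that $\omega_i=z$, that corner $i$ is sheltered, and that $1<h<K$. By the first paragraph, no other corner is sheltered. Each of the other corners contains a passive block of $\omega_{i+2}$ and is therefore good. So the outcome has type (II).

By \eqref{mass}, the numbers $\sum_i\PP(\omega_i=z,\ h=l)$ are proportional, as $l$ varies, to $\sum_i\bar\rho_i(z_l)\in[1/\Lambda,4\Lambda]$. They are thus positive, and $l=1,K$ account for a fraction of at most $8\Lambda^2/K\le\frac14$ of their sum. By \eqref{shelter}, the left side of \eqref{half} is at least $\frac34\kappa_0^{K-1}\sum_i\PP(\omega_i=z)$. This suffices for small $\eta$.
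\end{proof}

\subsubsection*{Step (3)}
Let $U=\{1,3,5,7\}$ and $T=\{(u_1,\dots,u_4)\in U^4\mid\sum_iu_i=12\}$. Let $p$ be the common marginal of the uniform distribution on $T$. It is positive on all of $U$ and has mean $3$. Let $q$ be the uniform distribution on $\{5,7\}$, which has mean $6$.

The next lemma shows that the four marginals can be perturbed freely, subject only to the obvious constraints.

\begin{lemma}\label{marginals}
There is an absolute constant $0<\delta_0<\min_Up$ with the following property. If $p_1,\dots,p_4$ are distributions on $U$ whose means add up to $12$, and $|p_i(u)-p(u)|\le\delta_0$ for all $i$ and $u$, then they are the marginals of a distribution on $T$.
\end{lemma}

\begin{proof}
Taking marginals maps the signed measures on $T$ of total mass $0$ linearly into
$$V_0=\Big\{(e_1,\dots,e_4)\in(\RR^U)^4\ \Big|\ \sum_ue_i(u)=0\text{ for all }i,\ \ \sum_{i,u}u\,e_i(u)=0\Big\}.$$
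The uniform distribution is positive on $T$, so it suffices to show that this map is onto.

Let $e\mapsto\sum_{i,u}\alpha_i(u)e_i(u)$ be a functional which vanishes on the image. Then $\sum_i\alpha_i(u_i)$ is constant on $T$. For $u\in\{1,3,5\}$, we can write $9-u=v+v'$ with $v,v'\in U$. Comparing $(u+2,1,v,v')$ with $(u,3,v,v')$, and permuting coordinates, we obtain
$$\alpha_i(u+2)-\alpha_i(u)=\alpha_j(3)-\alpha_j(1)\qquad\text{for all }i\neq j.$$
Hence the $\alpha_i$ are affine functions with a common slope, and the functional vanishes on all of $V_0$.
\end{proof}

For a bad string $z$, define
$$\theta(z)=\frac{\sum_i\PP(\omega_i=z)}{2\sum_i\PP(\omega_i=z,\ \text{type (II)})}.$$
By \eqref{half}, we have $0<\theta(z)<1$.

\begin{definition}
A \emph{labelling} of $\omega$ assigns to each outcome a probability distribution on quadruples $(u_1,\dots,u_4)$ of positive odd integers with sum $12$. We call $u_i$ the label of corner $i$, and we require:
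\begin{itemize}
\item good corners have labels in $U$;
\item in type (II), the bad corner $z$ has label $9$ with probability $\theta(z)$, and label $3$ otherwise;
\item in types (III) and (IV), bad corners have label $3$.
\end{itemize}
\end{definition}

By the choice of $\theta$, every labelling satisfies
\begin{equation}\label{even}
\sum_i\PP(\omega_i=z,\ u_i=3)=\sum_i\PP(\omega_i=z,\ u_i=9)\qquad\text{for all bad }z.
\end{equation}
The following proposition is the heart of the proof.

\begin{proposition}[Exact Labelling]\label{exact}
If $\eta$ is small enough, then for every $\eps$ there is a labelling of $\omega=\omega^\eps$ such that
\begin{equation}\label{target}
\PP(\omega_i=z,\ u_i=u)=\PP(\omega_i=z)\,q(u)+m(z)\big(p(u)-q(u)\big)
\end{equation}
for all $i$, all good $z$ and all $u\in U$.
\end{proposition}

\begin{proof}
Consider arrays $e=(e_i(z,u))$ indexed by corners $i$, good strings $z$ and labels $u\in U$. Let $V$ be the space of those satisfying
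$$\sum_ue_i(z,u)=0\ \text{ for all }i,z\qquad\text{and}\qquad\sum_{i,z,u}u\,e_i(z,u)=0,$$
with the norm $\|e\|=\max_{i,z,u}|e_i(z,u)|/m(z)$. The \emph{error} of a labelling is the array obtained by subtracting the right side of \eqref{target} from the left side.

Every error lies in $V$. Indeed, both sides of \eqref{target} sum over $u$ to $\PP(\omega_i=z)$. For the second condition, multiply both sides by $u-6$ and sum over all indices. The left side gives $\EE[\sum_i(u_i-6)]=-12$, because the bad corners contribute $0$ to this expectation by \eqref{even}. The right side gives $4(3-6)=-12$ as well.

The labellings form a compact convex set, on which the error is an affine function. So the set $\mathcal E\subset V$ of all errors is compact and convex. We have to show that $0\in\mathcal E$. Put $\delta=\delta_0/17$.

\medskip\noindent\textbf{Claim.} \emph{For every $e\in V$ with $\|e\|\le\delta$, there is $e'\in\mathcal E$ with $\|e'-e\|=o(1)$.}

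\begin{proof}[Proof of claim]
Put $\mu_i(z)=\sum_uu\,e_i(z,u)/m(z)$ for good $z$, and $\mu_i(z)=0$ for bad $z$. Then $|\mu_i|\le16\delta$. The averages $\bar\mu_i=\sum_zm(z)\mu_i(z)$ satisfy $\sum_i\bar\mu_i=0$, as $e\in V$. Define $\xi:U\to\RR$ by $\xi(1)=-\frac12$, $\xi(3)=\frac12$ and $\xi(5)=\xi(7)=0$. In every outcome in which corner $i$ is good, set
$$p_i=p+\frac{e_i(\omega_i,\cdot)}{m(\omega_i)}-\big(\mu_{i+2}(\omega_{i+2})-\bar\mu_{i+2}\big)\,\xi.$$
The second term is the perturbation we want, and the third compensates for the perturbation at the opposite corner. We have $|p_i-p|\le17\delta=\delta_0$. So $p_i$ is a probability distribution on $U$, and its mean is
$$3+\mu_i(\omega_i)-\mu_{i+2}(\omega_{i+2})+\bar\mu_{i+2}.$$
We define a labelling according to the type of the outcome.
\begin{itemize}
\item[(I)] The four means add up to $12$. By Lemma \ref{marginals}, we can choose labels in $T$ with marginals $p_1,\dots,p_4$.
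\item[(II)] Label the bad corner as required. If it receives $9$, label the others $1$. If it receives $3$, label the others $3$.
\item[(III)] Label the bad corner $3$, and give the sheltered good corner $i$ a label $u_i$ with law $p_i$. Give the remaining two corners labels in $U$ with sum $9-u_i\in\{2,4,6,8\}$.
\item[(IV)] Label all corners $3$.
\end{itemize}
In each outcome in which corner $i$ is good and sheltered, its label has law $p_i$. For good $z$, equation \eqref{shelter} therefore gives
$$\PP(u_i=u\mid\omega_i=z)=\EE[\,p_i(u)\mid\omega_i=z\,]+o(1).$$
By Lemma \ref{good}, we have $\EE[\,\mu_{i+2}(\omega_{i+2})\mid\omega_i=z\,]=\bar\mu_{i+2}+o(1)$. So the compensating term averages out, and the right side equals $p(u)+e_i(z,u)/m(z)+o(1)$. Multiplying by $\PP(\omega_i=z)=(1+o(1))m(z)$, we obtain
$$\PP(\omega_i=z,\ u_i=u)=m(z)p(u)+e_i(z,u)+o(1)\,m(z).$$
The right side of \eqref{target} is $m(z)p(u)+o(1)\,m(z)$. All these estimates are uniform in $e$, $i$, $z$, $u$ and $\eps$, and the claim follows.
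\end{proof}

We conclude with a separation argument, as in R{\aa}dstr\"om's cancellation lemma \cite{radstrom}. Choose $\eta$ so small that $\|e'-e\|\le\delta/2$ in the claim. The claim shows in particular that $\mathcal E$ is nonempty. If $0\notin\mathcal E$, there is a linear functional $\ell$ on $V$ of norm $1$ which is positive on $\mathcal E$. Pick $e\in V$ with $\|e\|=\delta$ and $\ell(e)=-\delta$. The corresponding $e'\in\mathcal E$ has $\ell(e')\le-\delta/2$, a contradiction.
\end{proof}

\subsubsection*{Step (4)}
Fix $\eta$ so small that Proposition \ref{exact} holds and that the right side of \eqref{target}, which is $m(z)(p(u)+o(1))$, is always positive. We write $L_r$ and $R_s$ for the brackets of level $n+1$, and define
$$Y'=\{L_rzR_s\mid z\text{ good}\}\ \cup\ \{L_rzR_s\mid z\text{ bad},\ s-r=\pm3\}.$$
These strings are balanced and have equal length. For an odd residue $v$, put
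$$[z,v]=\frac16\sum_{r\text{ even}}L_rzR_{r+v}.$$

Given $\eps\in\{\pm1\}^n$, take $\omega=\omega^\eps$ with the labelling of Proposition \ref{exact}. Choose an even residue $r$ uniformly and independently, and set
$$s=r+u_1,\qquad r'=s+u_2,\qquad s'=r'+u_3.$$
As the labels add up to $12$, we also have $r=s'+u_4$ in $\ZZ/12$. Let $\sigma^{(\eps,+)}$ be the switch obtained by padding $\omega$ with $(L_r,R_s,L_{r'},R_{s'})$. Its corners are
$$L_r\omega_1R_s,\qquad L_{r'}\omega_2R_s,\qquad L_{r'}\omega_3R_{s'},\qquad L_r\omega_4R_{s'}.$$
In these four corners, the closing index minus the opening index equals $u_1$, $-u_2$, $u_3$ and $-u_4$ respectively. Since $9=-3$ in $\ZZ/12$, all corners lie in $Y'$. Let $\sigma^{(\eps,-)}$ be obtained from $\sigma^{(\eps,+)}$ by negating $r,s,r',s'$. This operation preserves $Y'$ and sends $[z,v]$ to $[z,-v]$. It remains to check the three conditions.

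\medskip\noindent\emph{Condition (S1).} Given $\omega$ and the labels, both $r$ and $r'$ are uniform. Hence
$$\EE\big[\partial\sigma^{(\eps,+)}\big]=\EE\big([\omega_1,u_1]-[\omega_2,-u_2]+[\omega_3,u_3]-[\omega_4,-u_4]\big).$$
We collect the terms which belong to a fixed $z\in Z$. Put
$$\langle z\rangle=\begin{cases}\frac12([z,5]+[z,7])&\text{if $z$ is good,}\\[2pt] \frac12([z,3]+[z,9])&\text{if $z$ is bad.}\end{cases}$$
If $z$ is good, we insert \eqref{target}. As $7=-5$ in $\ZZ/12$, the distribution $q$ is invariant under negation, and the contribution of $z$ is
$$d^\eps(z)\,\langle z\rangle+2m(z)\sum_{u\in U}p(u)\big([z,u]-[z,-u]\big).$$
If $z$ is bad, only $[z,3]$ and $[z,9]$ occur. Their coefficients have sum $d^\eps(z)$. Their difference is the difference of the two sides of \eqref{even}, which is $0$. So the contribution of $z$ is $d^\eps(z)\langle z\rangle$.

Now define the following elements of $\RR[Y']$, none of which depends on $\eps$:
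$$c'_k=\sum_{z\in Z}d_k(z)\langle z\rangle\quad(k\le n),\qquad c'_{n+1}=2\sum_{z\text{ good}}\ \sum_{u\in U}m(z)p(u)\big([z,u]-[z,-u]\big).$$
Negating the new indices fixes $c'_1,\dots,c'_n$ and changes the sign of $c'_{n+1}$. Together with \eqref{linear}, this gives
$$\EE\big[\partial\sigma^{(\eps,\pm)}\big]=\sum_{k=1}^n\eps_kc'_k\pm c'_{n+1}.$$

\medskip\noindent\emph{Condition (S2).} The new brackets do not affect $\psi_1,\dots,\psi_n$. Since $f$ is odd,
$$\psi_{n+1}\big(\partial\sigma^{(\eps,\pm)}\big)=\pm\sum_{i=1}^4f(u_i)=\pm\Big(2-\frac{12}{12}\Big)=\pm1.$$

\medskip\noindent\emph{Condition (S3).} It suffices to treat $\sigma^{(\eps,+)}$. As the opening index of each corner is uniform, we only need every permitted difference of indices to occur with each $z$. A good $z$ occurs in every corner with every label in $U$, by the positivity of \eqref{target}, and $U\cup(-U)$ contains all odd residues. A bad $z$ occurs in an outcome of type (II) by \eqref{half}. There it receives each of the labels $3$ and $9$ with positive probability, so both differences $\pm3$ occur.

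We have constructed an $(n+1)$-system. This completes the proof of the Extension Theorem \ref{extension}. \qed

\medskip
Each chain in our construction involves a great many words. We end by conjecturing that, up to scale, one word per chain is enough.

\begin{conjecture}
For every rational polyhedral norm $\|\cdot\|$ on $\RR^d$, there are words $w_1,\dots,w_d\in[F_2,F_2]$ and a number $N>0$ with $\scl(\sum_it_iw_i)=N\|t\|$ for all $t\in\RR^d$.
\end{conjecture}

\end{document}
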